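\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[letterpaper, margin=0.9in]{geometry}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremintr}{Theorem}
\renewcommand{\thetheoremintr}{\Alph{theoremintr}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MML}{\mathrm{MML}}
\newcommand{\MWL}{\mathrm{MWL}}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\MSU}{\mathrm{MSU}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ML}{\mathrm{ML}}
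\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\thom}{\operatorname{th}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\struct}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\op}[1]{\langle #1\rangle}

\title[Ring structure of metalinear algebraic cobordism]{On the ring structure and the universal property of metalinear algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Motivic homotopy theory, metalinear algebraic cobordism, special linear algebraic cobordism, orientations}
\subjclass[2020]{Primary 14F42; Secondary 55N22, 57R90}

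\begin{document}
\begin{abstract}
Nandy and Zolotarev proved that the metalinear algebraic cobordism spectrum $\MML$ splits as an $\MSL$-module into $\MSL\oplus\Sigma^{2,1}\MGL$. We determine its multiplication. Over an arbitrary qcqs scheme, we single out one splitting and give a closed formula for the product in terms of the formal group law. This also describes Stong's complex-spin cobordism ring as an algebra over the special unitary cobordism ring. We then prove that ring maps out of $\MML$ and $\MSL$ correspond bijectively to metalinear and special linear orientations, which removes the $\lim^1$-obstructions of Panin and Walter. Finally, we show that $\MSL$ has no metalinear orientation at all, and we find the localizations in which such an orientation, or a multiplicative retraction, exists.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Cohomology theories in motivic homotopy theory can be sorted by the vector bundles for which they have Thom classes. The theories with Thom classes for all bundles are governed by Voevodsky's spectrum $\MGL$: an orientation of a ring spectrum is the same as a ring map out of $\MGL$ \cite{PPR}. Hermitian K-theory, Witt theory and Milnor--Witt motivic cohomology are not of this kind. They have Thom classes for bundles with a trivialized determinant (an $\SL$-orientation), and more generally for bundles with a square root of the determinant (an $\ML$-orientation). The associated Thom spectra are the special linear cobordism spectrum of Panin and Walter \cite{PW} and the metalinear cobordism spectrum \cite{HJNY,BW,NZ}. They come with $\Einf$-ring maps
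\[ \MSL\xrightarrow{\iota}\MML\xrightarrow{\phi}\MGL. \]

Write $N(i)=\Sigma^{2i,i}N$. The main theorem of Nandy and Zolotarev \cite[Theorem A]{NZ} provides a split cofiber sequence of $\MSL$-modules
\begin{equation}\label{eq:NZ}
\MSL\xrightarrow{\iota}\MML\xrightarrow{\partial}\MGL(1)
\end{equation}
over any qcqs scheme. This describes $\MML$ only additively. No retraction of $\iota$ is multiplicative \cite[Remark 4.24]{NZ}, and the ring structure was not understood even on the coefficients of the complex realization of $\MML$, which is Stong's spectrum $\mathrm{M}\Sigma$ \cite{Stong}. Moreover, $\MML$ was only known to have a weak universal property \cite[Remark 3.8]{NZ}. In this paper we determine the product on $\MML$ and the ring maps out of it.

\subsection{The product formula}
Let $F$ be the formal group law of $\MGL$. We write $\bar x$ for the formal inverse of $x$ and put $z=x+_Fy$. The expressions
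\begin{equation}\label{eq:series}
\kappa(x)=\frac1x+\frac1{\bar x},\qquad
\Phi(x,y)=\frac{z}{xy}+\frac1{\bar x}+\frac1{\bar y},\qquad
\Theta(x,y)=-\frac1{xy\bar z}-\frac1{\bar x\bar yz}
\end{equation}
are power series over the Lazard ring $\LL$. A series $f(x)$ defines an $\MSL$-linear operation $\op f$ on $\MGL$, which multiplies the Thom class of a bundle $\cE$ by $f(c_1(\det\cE^\vee))$. In the same way, a series in two variables defines an $\MSL$-bilinear operation. The operation $\op x$ of passing to an anticanonical divisor lifts to a map $\tau\colon\MGL\to\MSL(1)$, see \S\ref{sec:operations}. Let $\MWL=\MSL/\eta$ be the $c_1$-spherical cobordism spectrum of \cite{Zol}, and let $\otimes$ denote the smash product over $\MSL$.

\begin{theoremintr}\label{thm:A}
Let $S$ be a qcqs scheme.
\begin{enumerate}
\item There is a unique $\MSL$-linear section $\sigma\colon\MGL(1)\to\MML$ of $\partial$ such that $\phi\circ\sigma=\op\kappa$.
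\item Under the equivalence $(\iota,\sigma)\colon\MSL\oplus\MGL(1)\cong\MML$, the multiplication $\mu$ of $\MML$ is given by the $\MSL$-module structure together with the formula
\[ \mu\circ(\sigma\otimes\sigma)=\sigma\circ\op\Phi+\iota\circ\tau\circ\op\Theta. \]
\item There is an equivalence of $\MSL$-modules $\MML\cong\MSL\oplus\bigoplus_{k\geq0}\MWL(2k+1)$, and the splittings of \eqref{eq:NZ} are in bijection with $\prod_{k\geq1}\pi_{4k,2k}(\MWL)$.
\end{enumerate}
All maps are considered up to homotopy.
\end{theoremintr}

Thus $\MML$ is completely described as a homotopy commutative $\MSL$-algebra. In particular, we get explicit product formulas for $\pi_{2*,*}(\MML)$ over any base and for Stong's ring $\pi_*(\mathrm{M}\Sigma)$, see Corollary \ref{cor:rings}. These formulas are relative to $\MSL$ and $\MSU$: we do not give generators and relations for $\pi_*(\MSU)$ itself. We also do not describe the higher coherences of the product.

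\subsection{The universal property}
Panin and Walter showed that an $\SL$-orientation of a ring spectrum $\EE$ comes from a map $\MSL\to\EE$. This map is unique and multiplicative up to two $\lim^1$-groups \cite[Theorem 5.9]{PW}, and they asked whether these groups vanish for Witt theory and hermitian K-theory. The obstruction is invisible on small spaces \cite{An16}, and it disappears for $\eta$-periodic spectra over a field \cite[Proposition 1.23]{DA}. The general case is recorded as open in \cite{DA} and in \cite[Remark 3.8]{NZ}. We show that the groups always vanish.

\begin{theoremintr}\label{thm:B}
Let $\EE$ be a homotopy commutative ring spectrum over a qcqs scheme $S$. Taking the images of the Thom classes gives bijections
\begin{align*}
\{\text{ring maps }\MML\to\EE\}&\xrightarrow{\ \simeq\ }\{\text{normalized $\ML$-orientations of }\EE\},\\
\{\text{ring maps }\MSL\to\EE\}&\xrightarrow{\ \simeq\ }\{\text{normalized $\SL$-orientations of }\EE\}.
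\end{align*}
\end{theoremintr}

The proof rests on a decomposition of $\MSL\wedge\MML$ into twists of $\MSL$ and $\MWL$, see Theorem \ref{thm:grass}.

\subsection{Special linear vs.\ metalinear orientations}
Ananyevskiy constructed Thom isomorphisms for metalinear bundles in every $\SL$-oriented theory and asked whether they form an $\ML$-orientation \cite[Remark 4.4]{An20}. They do not \cite[Remark 4.19]{NZ}. More generally, the standard $\SL$-orientation of $\MSL$ does not extend to an $\ML$-orientation, by an obstruction at the primes $3$ and $5$ \cite[Remark 4.24]{NZ}. This leaves the possibility that $\MSL$ has some other $\ML$-orientation, in which case every $\SL$-orientable spectrum would be $\ML$-orientable. The following theorem rules this out and gives the exact answer at every prime.

\begin{theoremintr}\label{thm:C}
Let $S$ be a nonempty qcqs scheme and let $\Lambda\subset\Q$ be a subring.
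\begin{enumerate}
\item The spectrum $\MSL_\Lambda$ admits a normalized $\ML$-orientation if and only if $1/2\in\Lambda$. In particular, there is no ring map $\MML\to\MSL$.
\item The map $\MSL_\Lambda\to\MML_\Lambda$ has a retraction by a ring map if and only if $\Lambda=\Q$. For $\Lambda=\Q$ there is a retraction by an $\Einf$-ring map.
\end{enumerate}
\end{theoremintr}

\subsection{Related work}
We use the additive results of \cite{Nan,Zol,NZ} as input; they are stated in Theorem \ref{thm:input}. The description of $\mathrm{SU}$-linear operations by power series, and the splitting of $c_1$-spherical cobordism off $\MU$, are known in topology, see Conner--Floyd \cite{CF} and Chernykh--Panov \cite{CP}. Zolotarev announced a motivic version of this splitting over some bases \cite[Remark B]{Zol}; we prove it over all bases in Proposition \ref{prop:retract}. Our decomposition of Grassmannians is a cobordism analogue of Yang's decomposition of their Milnor--Witt motives \cite{Yang} and of the Balmer--Calm\`es computation of their Witt groups \cite{BC}. Panin and Walter already suggested that the latter should be relevant to the $\lim^1$-problem.

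Theorems \ref{thm:A} and \ref{thm:B} use no computation of homotopy groups. Theorem \ref{thm:C} uses the isomorphism $\pi_{2*,*}(\MGL)_{(p)}\cong\LL_{(p)}$ over one residue field of $S$. This is due to Hopkins--Morel--Hoyois \cite{Hoy} in characteristic different from $p$, and to a recent preprint of Bachmann and Hopkins \cite{BHop} in characteristic $p$.

\subsection{Outline}
In Section \ref{sec:prelim}, we set up the operations and prove a vanishing criterion for maps of $\MSL$-modules. Section \ref{sec:product} contains the proof of Theorem \ref{thm:A}. In Section \ref{sec:universal}, we decompose Grassmannians and deduce Theorem \ref{thm:B}. Theorem \ref{thm:C} is proved in Section \ref{sec:retractions}.

\subsection{Notations and conventions}
The base scheme $S$ is qcqs, and so are all smooth $S$-schemes. A \emph{ring spectrum} is a commutative monoid in the homotopy category of $\SH(S)$, and a \emph{ring map} is a morphism of such monoids. A \emph{module} is an $\MSL$-module. We put $\MSL[X]=\MSL\wedge\Sigma^\infty X_+$. A map and its twists are denoted by the same letter.

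An \emph{$\SL$-bundle} is a vector bundle with a trivialized determinant. An \emph{$\ML$-bundle} $(\cE,\cL)$ is a vector bundle $\cE$ with a line bundle $\cL$ and an isomorphism $\det\cE\cong\cL^2$; powers of line bundles are tensor powers. A \emph{normalized orientation} of $\EE$ of either type assigns to each such bundle of rank $n$ a class $\thom(\cE)\in\EE^{2n,n}(\Th(\cE))$. These classes must be compatible with isomorphisms, pullbacks and direct sums, and $\thom(\struct)$ must be the suspension of $1$ \cite[Definition 3.3]{An20}.

We write $L=\struct(-1)$ for the tautological line bundle over $\Proj^\infty$, and $x=c_1(L^\vee)$ in $\MGL$-cohomology, so that $\bar x=c_1(L)$. Over $\Proj^\infty\times\Proj^\infty$ we have the bundles $L_1,L_2$ and the classes $x,y$. The coefficients of $F$ are $a_{ij}$.

\section{Preliminaries on \texorpdfstring{$\MSL$}{MSL}-modules}\label{sec:prelim}
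In this section, we recall the additive structure of $\MGL$ and $\MML$ and describe the linear operations on them. We then show that $\MWL$ is a direct summand of $\MGL$. The consequence used in the rest of the paper is Lemma \ref{lem:null}.

\subsection{Thom spectra and operations}\label{sec:operations}
The spectrum $\MSL$ has Thom isomorphisms for virtual bundles with trivialized determinant \cite[\S16.5]{BH}. The following variant of \cite[\S4]{An20} allows us to ignore squares.

\begin{lemma}\label{lem:twist}
Let $\cE$ and $\cE'$ be vector bundles of ranks $r$ and $r'$ over a smooth (ind-)scheme $X$.
\begin{enumerate}
\item There is an equivalence $\Th(\cE)\cong\Th(\cE^\vee)$ in $\SH(X)$ compatible with the zero sections.
\item If $\det\cE\cong\det\cE'\otimes\cN^2$ for a line bundle $\cN$, then $\MSL\wedge\Th_X(\cE)\cong\MSL\wedge\Th_X(\cE')(r-r')$ as modules.
\end{enumerate}
\end{lemma}
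\begin{proof}
The scheme of pairs $(v,\xi)\in\cE\times_X\cE^\vee$ with $\xi(v)=1$ is an affine bundle over the complement of the zero section in $\cE$, and also over the one in $\cE^\vee$. This gives (1). For (2), apply the Thom isomorphism in $\SH(X)$ to the virtual bundle $(\cE\oplus\cN^\vee)-(\cE'\oplus\cN)$, and cancel the invertible object $\Th(\cN)\cong\Th(\cN^\vee)$.
\end{proof}

\begin{theorem}[Nandy, Zolotarev]\label{thm:input}
The following holds over any qcqs scheme.
\begin{enumerate}
\item The Thom classes of $L$ and of $(L^2,L)$ induce equivalences of modules
\[ \MSL\wedge\Th_{\Proj^\infty}(L)(-1)\xrightarrow{\simeq}\MGL,\qquad \MSL\wedge\Th_{\Proj^\infty}(L^2)(-1)\xrightarrow{\simeq}\MML. \]
\item The sequence \eqref{eq:NZ} is a cofiber sequence, where $\partial$ is the module map with $\partial(\thom(L^2))=x\thom(L^2)$.
\item There is a class $\theta\in\MSL^{2,1}(\Th_{\Proj^\infty}(L^2))$ that induces a Thom isomorphism, restricts to the suspension of $1$ over $\Proj^0$, and maps to $g(x)\thom(L^2)$ in $\MGL$-cohomology, where $g(x)=-x/\bar x$.
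\end{enumerate}
\end{theorem}
\begin{proof}
For (1) see \cite[Theorem 1.1]{Nan}, \cite[Corollary 3.3]{Zol} and \cite[Theorem 4.12]{NZ}. Part (2) is \cite[Theorem 4.23]{NZ}. By \cite[Lemmas 4.15 and 4.17]{NZ}, there is a Thom isomorphism whose Thom class maps to $(x/\bar x)\thom(L^2)$. Over $\Proj^0$ this class is a unit of $\MSL^{0,0}(S)$ that maps to $-1$. Dividing by this unit gives (3).
\end{proof}

\begin{notation}\label{not:operations}
Put $R=\MGL^{2*,*}(S)$. By Theorem \ref{thm:input}(1), module maps from $\MGL$ to twists of $\MGL$ correspond to homogeneous series $f\in R[\![x]\!]$, and so do module maps from $\MML$ to twists of $\MGL$. We denote these maps by $\op f$ and $\{f\}$ respectively:
\[ \op f(\thom(L))=f(x)\thom(L),\qquad \{f\}(\thom(L^2))=f(x)\thom(L^2). \]
For example, $\phi=\{1\}$ and $\partial=\{x\}$. We put $\partial_i=\op{x^i}$. For $f\in R[\![x,y]\!]$, the same rule defines a map $\op f$ on $\MGL\otimes\MGL$ and a map $\{f\}$ on $\MML\otimes\MML$.

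After applying $\MGL\otimes-$, each of these four sources becomes a direct sum of twists of $\MGL$, and the ring of power series is its dual. Hence precomposition with a module map is $R$-linear and continuous, and a tensor product of two maps acts by the completed tensor product.

Finally, let $\tau\colon\MGL\to\MSL(1)$ be the module map that sends $\thom(L)$ to the pullback of the Thom class of the $\SL$-bundle $L\oplus L^\vee$ along $\Th(L)\to\Th(L\oplus L^\vee)$. Then $\phi\iota\tau=\partial_1$.
\end{notation}

\begin{lemma}\label{lem:formulas}
Let $f\in R[\![x]\!]$ be homogeneous.
\begin{enumerate}
\item For a vector bundle $\cE$ we have $\op f(\thom(\cE))=f(c_1(\det\cE^\vee))\thom(\cE)$. For an $\ML$-bundle $(\cE,\cL)$ we have $\{f\}(\thom(\cE))=f(c_1(\cL^\vee))\thom(\cE)$.
\item We have $\op f\circ\mu=\op{f(z)}$, $\{f\}\circ\mu=\{f(z)\}$ and $\op f\circ\partial=\{xf\}$, where $\mu$ denotes the multiplication of $\MGL$ or $\MML$.
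\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Proj^\infty\to\mathrm{Pic}$ is a motivic equivalence, (1) holds for line bundles and for the $\ML$-bundles $(\cL^2,\cL)$. In general, $\thom(\cE)$ is the product of such a class with the $\MSL$-valued Thom class of the virtual bundle $\cE-\det\cE$. So (1) follows from $\MSL$-linearity.

The first two formulas in (2) follow by applying (1) to $L_1\oplus L_2$ and to $(L_1^2\oplus L_2^2,L_1\otimes L_2)$. For the last one, note that $x\thom(L^2)$ is the pullback of $\thom(L^2\oplus L^\vee)$ to $\Th(L^2)$, and that $\det(L^2\oplus L^\vee)\cong L$.
\end{proof}

\subsection{The \texorpdfstring{$c_1$}{c1}-spherical summand}
There are equivalences $\Th_{\Proj^1}(L)\cong\Th_{\Proj^1}(L^\vee)\cong\Proj^2$, and $\Proj^2$ is a twist of the cofiber of $\eta$. We may therefore identify $\MWL$ with $\MSL\wedge\Th_{\Proj^1}(L)(-1)$. The inclusion $\Proj^1\subset\Proj^\infty$ induces a module map $j\colon\MWL\to\MGL$ that extends $\phi\iota$. In particular, $\eta$ acts as zero on every $\MGL$-module.

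\begin{lemma}\label{lem:conservative}
A module map is an equivalence if it becomes one both after applying $\MGL\otimes-$ and after inverting $\eta$.
\end{lemma}
\begin{proof}
By homotopy purity, the cofiber of $\Th_{\Proj^1}(L)\to\Th_{\Proj^\infty}(L)$ is $\Th_{\Proj^\infty}(L\oplus L^\vee\oplus L^\vee)$. Lemma \ref{lem:twist} thus gives a cofiber sequence of modules $\MWL\to\MGL\to\MGL(2)$, as in \cite[Theorem A]{Zol}. Let $C$ be the cofiber of the given map. Since $\MGL\otimes C=0$, we get $C/\eta=\MWL\otimes C=0$. Hence $C\cong C[\eta^{-1}]=0$.
\end{proof}

\begin{proposition}\label{prop:retract}
The dual of the module $\MWL$ is $\MWL^\vee\cong\MWL(-1)$, and the map $j\colon\MWL\to\MGL$ has an $\MSL$-linear retraction.
\end{proposition}
\begin{proof}
The pairing $\tau\circ\mu\circ(1\otimes j)\colon\MGL\otimes\MWL\to\MSL(1)$ has an adjoint $\MGL\to\MWL^\vee(1)$. It suffices to show that the composite $\MWL\to\MWL^\vee(1)$ of this adjoint with $j$ is an equivalence. Both sides vanish after inverting $\eta$. After applying $\MGL\otimes-$, the composite becomes the adjoint of the restriction of $\partial_1\circ\mu=\op z$ to $\Proj^1\times\Proj^1$. Since $z\equiv x+y+a_{11}xy$ modulo $(x^2,y^2)$, this is a bilinear form on $\MGL\oplus\MGL(1)$ with the invertible Gram matrix $\left(\begin{smallmatrix}0&1\\1&a_{11}\end{smallmatrix}\right)$. We conclude by Lemma \ref{lem:conservative}.
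\end{proof}

\begin{definition}
A module is \emph{$\eta$-trivial} if it is a retract, as an $\MSL$-module, of an $\MGL$-module. A module map $\delta$ is \emph{$\MGL$-null} if $\MGL\otimes\delta=0$.
\end{definition}

By Proposition \ref{prop:retract}, the module $\MWL\otimes N$ is $\eta$-trivial for every module $N$.

\begin{lemma}\label{lem:null}
An $\MGL$-null map $\delta\colon C\to N$ is zero if $C$ or $N$ is $\eta$-trivial. Consequently:
\begin{enumerate}
\item a cofiber sequence of modules with $\eta$-trivial first or last term splits if it splits after applying $\MGL\otimes-$;
\item a map from an $\eta$-trivial module to $\MSL(i)$ is determined by its composite with $\phi\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
The composite $C\to N\to\MGL\otimes N$ factors through $\MGL\otimes\delta$, so it is zero. If $N$ is $\eta$-trivial, then $N\to\MGL\otimes N$ has a retraction and we are done. In any case $\MWL\otimes N\to\MGL\otimes N$ has a retraction. Hence $C\to N\to N/\eta$ is zero, and $\delta=\eta\cdot\delta'$ for some $\delta'\colon C\to\Sigma^{1,1}N$. Multiplication by $\eta$ is a natural transformation, so it can be computed on the source. It follows that $\delta=0$ if $C$ is $\eta$-trivial.

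For (1), apply this to the boundary map. For (2), note that $\MGL\otimes\delta$ is the $\MGL$-linear extension of $\phi\iota\delta$ when $N=\MSL(i)$.
\end{proof}

\begin{corollary}\label{cor:MGL}
There is an equivalence of modules $\MGL\cong\bigoplus_{k\geq0}\MWL(2k)$.
\end{corollary}
\begin{proof}
Filter $\MGL$ by the modules $\MSL\wedge\Th_{\Proj^{2k+1}}(L)(-1)$. By purity and Lemma \ref{lem:twist}, the $k$-th graded piece is $\MSL\wedge\Th_{\Proj^1}(L\oplus(L^\vee)^{\oplus2k})(-1)\cong\MWL(2k)$. After applying $\MGL\otimes-$, the filtration splits by the projective bundle formula. So it splits by Lemma \ref{lem:null}.
\end{proof}

\section{The product formula}\label{sec:product}
In this section, we construct the section $\sigma$, compute its effect on operations, and prove Theorem \ref{thm:A}. Permutations of the twists act as the identity on $\MGL$-modules, so we do not keep track of them.

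\begin{lemma}
The expressions $\kappa$, $\Phi$ and $\Theta$ in \eqref{eq:series} are power series over $\LL$.
\end{lemma}
\begin{proof}
The series $\bar x/x$ is a unit with constant term $-1$, so $\kappa=(1+\bar x/x)/\bar x$ is a power series. Hence so is $\Phi=\kappa(x)+\kappa(y)+(z-x-y)/xy$. Put $e=xy\bar z$ and $\bar e=\bar x\bar yz$. The unit $\bar e/e=(\bar x/x)(\bar y/y)(z/\bar z)$ is congruent to $-1$ modulo each of $x$, $y$ and $z$. These are pairwise non-associate prime elements of the domain $\LL[\![x,y]\!]$. Thus $xyz$ divides $1+\bar e/e$, and $\Theta=-(1+\bar e/e)/\bar e$ is a power series.
\end{proof}

Let $t\colon\MML\to\MSL$ be the module map that corresponds to the class $\theta$ of Theorem \ref{thm:input}(3). It is a retraction of $\iota$, and $\phi\iota t=\{g\}$. Let $\sigma$ be the section of $\partial$ with $t\sigma=0$, so that $\mathrm{id}=\iota t+\sigma\partial$.

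\begin{proposition}\label{prop:sigma}
For every homogeneous $f\in R[\![x]\!]$ we have
\[ \{f\}\circ\sigma=\Bigl\langle\frac{f(x)}{x}+\frac{f(0)}{\bar x}\Bigr\rangle. \]
In particular $\phi\sigma=\op\kappa$, and $\sigma$ is the only $\MSL$-linear section of $\partial$ with this property.
\end{proposition}
\begin{proof}
Denote the series on the right by $\tilde f$. Then $f=f(0)g+x\tilde f$, so $\{f\}=f(0)\,\phi\iota t+\op{\tilde f}\circ\partial$ by Lemma \ref{lem:formulas}. Composing with $\sigma$ gives the formula. Two sections differ by $\iota\delta$ for some $\delta\colon\MGL(1)\to\MSL$. If they have the same composite with $\phi$, then $\delta=0$ by Lemma \ref{lem:null}(2).
\end{proof}

The operation $\partial_1$ is not linear over $\LL$, so the next identity needs an argument.

\begin{lemma}\label{lem:theta}
We have $\partial_1\circ\op\Theta=\op{z\Theta}$.
\end{lemma}
\begin{proof}
The elements $e=xy\bar z$ and $\bar e=\bar x\bar yz$ are the Euler classes of the $\SL$-bundle $L_1^\vee\oplus L_2^\vee\oplus(L_1\otimes L_2)$ and of its dual. They come from $\MSL$-cohomology, so $\partial_1$ commutes with multiplication by them. Put $u=\thom(L_1\oplus L_2)$. Then $\partial_1(u)=zu$ by Lemma \ref{lem:formulas}, and $e\bar e\,\Theta=-(e+\bar e)$. Therefore
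\[ e\bar e\cdot\partial_1(\Theta u)=\partial_1\bigl(-(e+\bar e)u\bigr)=-(e+\bar e)zu=e\bar e\cdot z\Theta u. \]
Each factor of $e\bar e$ is a coordinate on $R[\![x,y]\!]$ and hence not a zero divisor. It follows that $\partial_1(\Theta u)=z\Theta u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) is Proposition \ref{prop:sigma}. For (2), put $m=\mu\circ(\sigma\otimes\sigma)$. We have $\{f\}\circ\mu=\{f(z)\}$. Applying Proposition \ref{prop:sigma} in each variable, we get
\[ \{f\}\circ m=\Bigl\langle\frac{f(z)}{xy}+\frac{f(x)}{x\bar y}+\frac{f(y)}{\bar xy}+\frac{f(0)}{\bar x\bar y}\Bigr\rangle. \]
For $f=x$ this says that $\partial m=\op\Phi$. For $f=g=-x/\bar x$ it gives
\[ \phi\iota\circ tm=\Bigl\langle-\frac{z}{xy\bar z}-\frac1{\bar x\bar y}\Bigr\rangle=\op{z\Theta}=\partial_1\circ\op\Theta=\phi\iota\circ\tau\circ\op\Theta, \]
where we used Lemma \ref{lem:theta}. The source of $m$ is $\eta$-trivial, so $tm=\tau\circ\op\Theta$ by Lemma \ref{lem:null}(2). Now (2) follows from $m=\sigma\partial m+\iota tm$.

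The decomposition in (3) follows from Corollary \ref{cor:MGL}. The splittings of \eqref{eq:NZ} form a torsor, trivialized by $\sigma$, under the group
\[ [\MGL(1),\MSL]_{\MSL}\cong\prod_{k\geq0}[\MWL(2k+1),\MSL]_{\MSL}\cong\prod_{k\geq0}\pi_{4k+4,2k+2}(\MWL). \]
The last isomorphism is the duality of Proposition \ref{prop:retract}.
\end{proof}

\begin{corollary}\label{cor:rings}
Write $\Phi=\sum\Phi_{ij}x^iy^j$ and $\Theta=\sum\Theta_{ij}x^iy^j$. The ring $\pi_{2*,*}(\MML)$ is isomorphic to $\pi_{2*,*}(\MSL)\oplus\pi_{2*-2,*-1}(\MGL)$ with the product
\[ (m,a)\cdot(n,b)=\Bigl(mn+\tau\Bigl(\sum_{i,j}\Theta_{ij}\,\partial_i(a)\,\partial_j(b)\Bigr),\ \ mb+na+\sum_{i,j}\Phi_{ij}\,\partial_i(a)\,\partial_j(b)\Bigr). \]
The same formula describes the complex-spin cobordism ring $\pi_*(\mathrm{M}\Sigma)\cong\pi_*(\MSU)\oplus\pi_{*-2}(\MU)$.
\end{corollary}
\begin{proof}
We have $\op{x^iy^j}=\mu\circ(\partial_i\otimes\partial_j)$. By compactness, $a$ and $b$ factor through $\MSL\wedge\Th_{\Proj^N}(L)(-1)$ for some $N$. So only the terms with $i,j\leq N$ contribute, and the formula is Theorem \ref{thm:A}(2). For the last statement, apply the complex Betti realization to Theorem \ref{thm:A} over $\mathbb{C}$. It takes $\MML$ to $\mathrm{M}\Sigma$ as a ring spectrum by \cite[Proposition 5.15]{NZ}.
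\end{proof}

\begin{remark}
The ingredients have a geometric meaning, which the proofs do not use. For a complex manifold $X$, the class $\partial_i[X]$ is the intersection of $i$ submanifolds dual to $c_1$, and $\tau[X]$ is one such submanifold with its $\mathrm{SU}$-structure. By Quillen's formula for projective bundles, $\op\kappa[X]$ is the class of the ruled variety $\Proj(\omega_X\oplus\struct)$. The series $-\Theta$ is the fixed point formula for the action of a maximal torus on $S^6=\mathrm{G}_2/\mathrm{SU}(3)$.
\end{remark}

\section{Grassmannians and the universal property}\label{sec:universal}
In this section, we show that $\MSL\wedge\MML$ is a direct sum of compact modules. This excludes phantom maps from $\MML$ and $\MSL$ to oriented spectra, and Theorem \ref{thm:B} follows.

\subsection{Decomposition of Grassmannians}
In this subsection we work over $\Spec(\Z)$. Theorem \ref{thm:grass} then holds over any $S$ by base change.

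Let $X_{r,s}$ be the Grassmannian of $r$-planes $V\subset\struct^{r+s}$, and let $Q$ be its universal quotient bundle of rank $s$. There are closed embeddings $X_{r,s-1}\to X_{r,s}\leftarrow X_{r-1,s}$, along which $Q$ restricts to $Q\oplus\struct$ and to $Q$ respectively. The second one is the zero locus of a section of $Q$, and its complement is a vector bundle over $X_{r,s-1}$. Purity gives a cofiber sequence
\begin{equation}\label{eq:onestep}
(X_{r,s-1})_+\to(X_{r,s})_+\to\Th_{X_{r-1,s}}(Q).
\end{equation}
By induction, we obtain the familiar fact that $\MGL\wedge(X_{r,s})_+$ is a sum of twists of $\MGL$, with projections given by the monomials in $c_1(Q),\dots,c_s(Q)$ with at most $r$ factors. We call these the \emph{basic monomials}. In particular, \eqref{eq:onestep} splits after smashing with $\MGL$.

The spectrum $\MSL$ is symplectically oriented, so it has Borel classes $b_i$ \cite{PWq}, \cite[Theorem 1.1]{PW}. For a vector bundle $\cE$ over $X$, put
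\[ p_i(\cE)=b_{2i}(\cE\oplus\cE^\vee)\in\MSL^{8i,4i}(X), \]
where $\cE\oplus\cE^\vee$ carries the hyperbolic form. We need three standard properties. These classes are natural, they do not change when a trivial bundle is added to $\cE$, and $p_b(\cE)$ is the Euler class of $\cE\oplus\cE^\vee$ if $\cE$ has rank $2b$. A \emph{Pontryagin monomial} on $X_{r,2b}$ is a monomial in $p_1(Q),\dots,p_b(Q)$, possibly equal to $1$. We view it as a module map from $\MSL[X_{r,2b}]$ to a twist of $\MSL$.

\begin{lemma}\label{lem:twostep}
Let $r\geq2$ and $s=2b\geq2$. Put $X=X_{r,s}$, $Y=X_{r,s-2}$, $Z=X_{r-2,s}$ and $U=X\setminus Z$. There are cofiber sequences of modules
\[ \MSL[Y]\to\MSL[U]\to P,\qquad \MSL[U]\to\MSL[X]\xrightarrow{q}\MSL[Z](4b) \]
with the following properties.
\begin{enumerate}
\item The module $P$ is a finite direct sum of twists of $\MWL$.
\item Both sequences split after applying $\MGL\otimes-$.
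\item For $m\in\MSL^{2*,*}(X)$ we have $q^*(m|_Z)=m\cdot p_b(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\struct^{r+s}=\struct^{r+s-2}\oplus\struct^2$ and stratify $X$ by the rank of the map $\alpha\colon\struct^2\to Q$. The locus of rank $0$ is $Z$. It is the zero locus of a transversal section of $Q\oplus Q$. The locus of rank $2$ is a vector bundle over $Y$. The locus of rank $1$ is a vector bundle over $\Proj^1\times X_{r-1,s-1}$, where a plane $V$ is sent to the line $\ker\alpha$ and the image of $V$ in $\struct^{r+s-2}$. Its normal bundle is $\mathrm{Hom}(\ker\alpha,\operatorname{coker}\alpha)=L^\vee\boxtimes Q$.

By purity, the cofiber $P$ of $\MSL[Y]\to\MSL[U]$ is $\MSL\wedge\Th(L^\vee\boxtimes Q)$. The determinant of $L^\vee\boxtimes Q$ is $(L^\vee)^{s-1}\boxtimes\det Q$, and $s-1$ is odd. By Lemma \ref{lem:twist}, $P$ is a twist of $\MWL\wedge\Th_{X_{r-1,s-1}}(\det Q)$. The Thom space of any vector bundle over a Grassmannian is built from spheres $S^{2i,i}$ by twisted forms of the sequences \eqref{eq:onestep}. These split after smashing with $\MGL$, hence also after smashing with $\MWL$ by Lemma \ref{lem:null}. This proves (1).

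Lemma \ref{lem:twist}(1) gives an equivalence $\Th(Q\oplus Q)\cong\Th(Q\oplus Q^\vee)$ compatible with the zero sections. Transporting the Thom class of $Q\oplus Q^\vee$, we get an $\MSL$-valued Thom class of $Q\oplus Q$ over $X$. Its pullback along any section is $p_b(Q)$. We define $q$ by purity and this Thom class, and (3) follows.

It remains to prove (2). The basic monomials of $Y$ extend to $X$ and hence to $U$, so the first sequence splits after applying $\MGL\otimes-$. Up to a Thom isomorphism, $\MGL\otimes q$ is the Gysin map. It sends a basic monomial $m$ of $Z$ to the basic monomial $c_s(Q)^2m$ of $X$. So it is the projection onto a direct summand.
\end{proof}

\begin{proposition}\label{prop:detect}
Let $r$ and $s$ be even, and let $\delta\colon C\to\MSL[X_{r,s}]$ be an $\MGL$-null map of modules. If $m\circ\delta=0$ for every Pontryagin monomial $m$, then $\delta=0$.
\end{proposition}
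\begin{proof}
We argue by induction on $r+s$. If $r=0$ or $s=0$, the Grassmannian is a point and we take $m=1$. Otherwise we use Lemma \ref{lem:twostep}. The map $q\delta$ is $\MGL$-null, and it is killed by all Pontryagin monomials of $Z$ by part (3). By induction $q\delta=0$, so $\delta$ lifts to $\delta'\colon C\to\MSL[U]$. The lift is $\MGL$-null by part (2). Its composite with the map to $P$ is then zero by part (1) and Lemma \ref{lem:null}. So $\delta'$ lifts to $\delta''\colon C\to\MSL[Y]$, which is again $\MGL$-null by part (2). Every Pontryagin monomial of $Y$ is the restriction of one of $X$, so it kills $\delta''$. By induction $\delta''=0$.
\end{proof}

\begin{theorem}\label{thm:grass}
Over any qcqs scheme, each of the modules $\MSL[X_{2a,2b}]$, $\MSL[\mathrm{BGL}]$ and $\MSL\wedge\MML$ is a direct sum of modules of the form $\MSL(4i)$ and $\MWL(j)$.
\end{theorem}
\begin{proof}
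Call such a direct sum \emph{elementary}. Let $r$ and $s$ be even and positive, and keep the notation of Lemma \ref{lem:twostep}. Let $\delta\colon C\to\MSL[Y]$ be the fiber of $\MSL[Y]\to\MSL[X]$. It is $\MGL$-null by Lemma \ref{lem:twostep}(2). It is killed by the Pontryagin monomials of $Y$, since these extend to $X$. Hence $\delta=0$ by Proposition \ref{prop:detect}, and $\MSL[Y]\to\MSL[X]$ is a split monomorphism. Its cofiber is an extension of $\MSL[Z](4b)$ by $P$. This extension splits after applying $\MGL\otimes-$, so it splits by Lemma \ref{lem:null}. We obtain
\[ \MSL[X]\cong\MSL[Y]\oplus P\oplus\MSL[Z](4b). \]
By induction, $\MSL[X]$ is elementary, and $X_{r,s-2}\to X_{r,s}$ induces a split monomorphism with elementary cofiber. The duality $X_{r,s}\cong X_{s,r}$ gives the same for $X_{r-2,s}\to X_{r,s}$. Since $\mathrm{BGL}$ is the colimit of $X_{2,2}\to X_{2,4}\to X_{4,4}\to\cdots$, the module $\MSL[\mathrm{BGL}]$ is elementary.

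Finally, Theorem \ref{thm:input} and the Thom isomorphism $\MSL\wedge\MSL\cong\MSL[\mathrm{BSL}]$ give
\[ \MSL\wedge\MML\cong(\MSL\wedge\MSL)\otimes\bigl(\MSL\wedge\Th_{\Proj^\infty}(L^2)(-1)\bigr)\cong\MSL[\mathrm{BSL}\times\Proj^\infty]. \]
The determinant map from rank zero K-theory to $\mathrm{Pic}$ is a map of $\Einf$-groups whose underlying map has a section. Hence $\mathrm{BSL}\times\Proj^\infty$ is motivically equivalent to $\mathrm{BGL}$.
\end{proof}

\subsection{Proof of the universal property}
We return to an arbitrary base $S$.

\begin{lemma}\label{lem:phantom}
Let $T$ be one of the spectra $\MSL$, $\MML$, $\MSL\wedge\MSL$, $\MML\wedge\MML$, written as a sequential colimit of spectra $T_n$. Let $\EE$ be a ring spectrum with a unital map $u\colon\MSL\to\EE$, not assumed to be multiplicative. If $f\colon T\to\EE$ vanishes on every $T_n$, then $f=0$.
\end{lemma}
\begin{proof}
The module $\MSL\wedge T$ is a retract of a direct sum of compact modules. This follows from Theorem \ref{thm:grass}, because $\MSL$ is a retract of $\MML$ and tensor products of compact modules are compact. Any map from a compact module to $\MSL\wedge T$ factors through some $\MSL\wedge T_n$, so it is killed by $\MSL\wedge f$. Hence $\MSL\wedge f=0$. It remains to note that $f$ is the composite
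\[ T\to\MSL\wedge T\xrightarrow{\MSL\wedge f}\MSL\wedge\EE\xrightarrow{u\wedge\EE}\EE\wedge\EE\to\EE.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apart from Lemma \ref{lem:phantom}, the argument follows \cite[\S5]{PW}. Let $\mathrm{H}$ be $\SL$ or $\ML$. In the first case, let $B_n$ be the complement of the zero section in $\det V$ over $X_{2n,2n}$. In the second case, let $B_n$ be the complement of the zero section in $\det V\boxtimes\struct(2)$ over $X_{2n,2n}\times\Proj^n$. The tautological bundle $V$ gives an $\mathrm{H}$-bundle $\gamma_n$ over $B_n$, and $\gamma_{n+1}$ restricts to $\gamma_n\oplus\struct^2$. The Thom classes of the $\gamma_n$ exhibit $\MH$ as the colimit of the spectra $T_n=\Th(\gamma_n)(-2n)$, see \cite[\S4]{PW} and \cite[Proposition 3.11]{NZ}.

Two ring maps $\MH\to\EE$ with the same orientation agree on every $T_n$. They are equal by Lemma \ref{lem:phantom}, so the map in the theorem is injective.

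Now let $\thom^\EE$ be a normalized $\mathrm{H}$-orientation of $\EE$. The classes $\thom^\EE(\gamma_n)$ are compatible, so the Milnor sequence gives a map $\psi\colon\MH\to\EE$ with $\psi(\thom(\gamma_n))=\thom^\EE(\gamma_n)$ for all $n$. It is unital by normalization.

We claim that $\psi(\thom(\cE))=\thom^\EE(\cE)$ for every $\mathrm{H}$-bundle $\cE$ over a smooth scheme $X$. Let $X_N\to X$ parametrize the embeddings of $\cE$ as a subbundle of $\struct^N$, together with an embedding of the square root $\cL$ if $\mathrm{H}=\ML$. Zariski locally on $X$, the colimit of the $X_N$ is the product of $X$ with infinite Stiefel varieties, which are contractible \cite[\S4.2]{MV}. Hence $\Th_X(\cE)\cong\colim_N\Th_{X_N}(\cE)$. By compactness, $\Th_{X_N}(\cE)\to\Th_X(\cE)$ has a section in $\SH(S)$ for some $N$, so we may replace $X$ by $X_N$. Then the sum of $\cE$ and a trivial bundle is a pullback of some $\gamma_n$. Both sides of the claim commute with pullbacks and with adding trivial bundles, so the claim follows.

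Consider the difference $\psi\circ\mu-\mu_\EE\circ(\psi\wedge\psi)\colon\MH\wedge\MH\to\EE$. By the claim, its restriction to $T_n\wedge T_n$ is
\[ \thom^\EE(\gamma_n\boxplus\gamma_n)-\thom^\EE(\gamma_n)\times\thom^\EE(\gamma_n)=0. \]
The spectrum $\EE$ receives a unital map from $\MSL$, namely $\psi$ or $\psi\iota$. By Lemma \ref{lem:phantom} the difference is zero, and $\psi$ is a ring map.
\end{proof}

\section{Ring maps from \texorpdfstring{$\MML$}{MML} to localizations of \texorpdfstring{$\MSL$}{MSL}}\label{sec:retractions}
In this section, we prove Theorem \ref{thm:C}. By Theorem \ref{thm:B}, its first part is a statement about ring maps $\MML\to\MSL_\Lambda$. We first find the obstructions to such maps, and then construct the maps in the remaining cases.

\subsection{Obstructions}
In this subsection $S$ is the spectrum of a field and $p$ is a prime. Then $\pi_{2*,*}(\MGL_{(p)})\cong\LL_{(p)}$, by \cite[Proposition 8.2]{Hoy} if the characteristic is not $p$, and by \cite[\S7]{BHop} otherwise. Recall that $\LL/p$ is a polynomial ring with one generator in each positive degree \cite[Appendix A2]{Rav}. In degree $1$ we may take $a_{11}$. In degree $p-1$ we may take the coefficient $v_1$ in $[p]_F(x)\equiv v_1x^p+\cdots$. For $p=2$ we may take $a_{22}$ in degree $3$.

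Suppose that $\psi\colon\MML\to\MSL_{(p)}$ is a ring map. For an $\ML$-bundle $\cE$ over $X$, define $\rho(\cE)\in\MGL_{(p)}^{0,0}(X)$ by
\[ \phi\iota\psi(\thom(\cE))=\rho(\cE)\thom(\cE). \]
The class $\rho$ is natural, takes direct sums to products, and equals $1$ on trivial bundles. Put
\[ h(x)=\rho(L^2,L)=1+h_1x+h_2x^2+\cdots\in\LL_{(p)}[\![x]\!]. \]

\begin{lemma}\label{lem:h1}
We have $h_1=a_{11}$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:input}(3), we have $\psi(\thom(L^2))=c\,\theta$ for some $c\in\MSL_{(p)}^{0,0}(\Proj^\infty)$. Restrict to $\Proj^1\cong S^{2,1}$. Since $g\equiv1+a_{11}x$ modulo $x^2$, we see that $h_1-a_{11}$ lies in the image of
\[ \pi_{2,1}(\MSL_{(p)})\to\pi_{2,1}(\MGL_{(p)})=\Z_{(p)}\cdot a_{11}. \]
This image is killed by $\partial_1$, because $\partial_1$ is $\MSL$-linear and $\partial_1(1)=0$. So it suffices to show that $\partial_1(a_{11})=-2$.

Pulling back the formula of Lemma \ref{lem:formulas}(1) along the zero sections gives $\partial_1(x)=\partial_1(\bar x)=x\bar x$. Over $\Proj^2$ we have $x+\bar x=-a_{11}x\bar x$, and $x\bar x$ comes from $\MSL$-cohomology. Applying $\partial_1$, we get $2x\bar x=-\partial_1(a_{11})x\bar x$. As $x\bar x=-x^2$ over $\Proj^2$, the result follows.
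\end{proof}

\begin{proposition}\label{prop:obstruction}
There is no ring map $\MML\to\MSL_{(2)}$. For odd $p$, there is no ring map $\psi\colon\MML\to\MSL_{(p)}$ such that $\psi\iota$ is the localization map.
\end{proposition}
\begin{proof}
Let $p=2$, and put $w(x)=\rho(L\oplus L,L)=1+w_1x+w_2x^2+\cdots$. The $\ML$-bundle $(L^2,L)^{\oplus2}$ is the pullback of $(L\oplus L,L)$ along the Veronese map that classifies $L^2$. Hence
\[ h(x)^2=w([2]_F(x)). \]
Modulo $2$ we have $[2]_F(x)=a_{11}x^2+a_{22}x^4+\cdots$. Comparing the coefficients of $x^2$ and $x^4$ in $\LL/2$, we obtain
\[ h_1^2=w_1a_{11},\qquad h_2^2=w_1a_{22}+w_2a_{11}^2. \]
By Lemma \ref{lem:h1}, the first equation gives $w_1=a_{11}$. The second one then shows that $a_{11}$ divides $h_2^2$, and hence $h_2$. So $a_{11}^2$ divides $a_{11}a_{22}$. This is impossible, since $a_{11}$ and $a_{22}$ are distinct polynomial generators.

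Now let $p$ be odd and let $\psi\iota$ be the localization map. Then $\rho=1$ on $\SL$-bundles. Both $(L^2,L)^{\oplus p}$ and $(L^{2p},L^p)$ become $\SL$-bundles after adding $(L^{-2p},L^{-p})$. So $\rho$ takes the same value on them, that is, $h(x)^p=h([p]_F(x))$. The coefficient of $x^p$ gives $a_{11}^p=a_{11}v_1$ in $\LL/p$. Thus $v_1=a_{11}^{p-1}$, which contradicts the indecomposability of $v_1$.
\end{proof}

\subsection{Constructions}
We use Morel's decomposition of $\SH(S)[1/2]$ into a plus part and a minus part, see \cite{DFJK}. The element $\eta$ is invertible on the minus part. On the plus part $\eta$ is zero, and the transposition of $S^{2,1}\wedge S^{2,1}$ is the identity. Since $\MGL[1/2]^-=0$, the sequence \eqref{eq:NZ} shows that $\iota$ is an equivalence on the minus part. So only the plus part needs an argument.

\begin{proposition}\label{prop:existence}
Over any qcqs scheme, there is a ring map $\MML\to\MSL[1/2]$, and the map $\MSL_\Q\to\MML_\Q$ has an $\Einf$-ring retraction.
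\end{proposition}
\begin{proof}
By base change we may assume that $S=\Spec(\Z)$. As $\eta$ vanishes on the plus part, the map $\MSL\to\MSL[1/2]^+$ extends to $\MWL$. By Proposition \ref{prop:retract} it extends further to $\MGL$. The image of $\thom(L)$ under this unital map is an orientation of $\MSL[1/2]^+$. The universal property of $\MGL$ \cite{PPR}, \cite[\S6]{NSO} provides a ring map $\MGL\to\MSL[1/2]^+$. Composing it with $\phi$ proves the first statement.

For the second one, put $A=\MSL_\Q^+$ and $\xi=\sigma(1)\in\pi_{2,1}(\MML)$. The symmetric group acts trivially on the tensor powers of $A(1)$ in the homotopy category. Since we work rationally, the free $\Einf$-$A$-algebra on $A(1)$ is $\bigoplus_{k\geq0}A(k)$. The class $\xi$ defines a map of $\Einf$-$A$-algebras
\[ \nu\colon\bigoplus_{k\geq0}A(k)\to\MML_\Q^+ \]
with components $\xi^k$. We show that $\nu$ is an equivalence; the augmentation of the free algebra is then the required retraction.

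For $f=f_0+f_1x+\cdots$, Proposition \ref{prop:sigma} gives $\{f\}(\xi)=f_1+\kappa(0)f_0$. By Lemma \ref{lem:formulas}, the element $\{x^j\}(\xi^k)$ is obtained by applying this functional in each variable to $(x_1+_F\dots+_Fx_k)^j$. Only monomials of degree at most $1$ in each variable contribute. Hence $\{x^j\}(\xi^k)=0$ for $j>k$, and $\{x^k\}(\xi^k)=k!$. So $\MGL\otimes\nu$ is given by a triangular matrix with invertible diagonal entries. The source and the target of $\nu$ vanish after inverting $\eta$, and Lemma \ref{lem:conservative} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The existence statements are Proposition \ref{prop:existence}. Conversely, if a prime $p$ is not invertible in $\Lambda$, then $\Lambda\subset\Z_{(p)}$. After base change to a residue field of $S$, a ring map $\MML\to\MSL_\Lambda$ gives a ring map $\MML\to\MSL_{(p)}$. By Proposition \ref{prop:obstruction}, $p$ must be odd, and the map cannot come from a retraction.
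\end{proof}

\end{document}
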